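\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof that highly connected bipartite graphs are birigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi proved that every
$k_d$-connected bipartite graph is $d$-birigid, for some $k_d=O(d^3)$. We give
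a short proof which uses only linear algebra and one random ordering of the
vertices. It yields $k_d=2d^2$, the value they conjectured, which is best
possible for $d\geq2$. The proof applies to non-bipartite graphs as well, and
confirms their conjecture on the rank of highly connected graphs in the
symmetric completion and hyperconnectivity matroids. Their minimum degree
theorem for these two matroids follows from the same lemmas.
\end{abstract}

\section{Introduction}

This note concerns three matroids which Kalai~\cite{K} associated with a graph
$G=(V,E)$ and an integer $d\geq1$. Fix a realisation $p:V\to\R^d$ which is
\emph{generic}, meaning that its $d|V|$ coordinates are algebraically
independent over $\Q$. Given a sign $\eps\in\{1,-1\}$, each edge $uv\in E$
imposes the linear equation
\begin{equation}\label{eq:motion}
  \varphi(u)\cdot p(v)+\eps\,\varphi(v)\cdot p(u)=0
\end{equation}
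on an unknown map $\varphi:V\to\R^d$. Linear dependence among these equations
defines a matroid on $E$, which is the same for all generic $p$.
\begin{itemize}
\item For $\eps=1$ this is the \emph{symmetric completion matroid} $\cS_d(G)$.
Here $G$ may be \emph{semisimple}: parallel edges are forbidden, but each
vertex may carry one loop.
\item For $\eps=-1$ and $G$ simple it is the \emph{hyperconnectivity matroid}
$\cH_d(G)$.
\item If $G$ is bipartite, then the two signs give the same matroid, the
\emph{birigidity matroid} $\cB_d(G)$.
\end{itemize}
The graph $G$ is \emph{$d$-completable} if it has the same $\cS_d$-rank as the
complete graph on $V$ with a loop at every vertex, and \emph{$d$-hyperconnected}
if it has the same $\cH_d$-rank as the complete simple graph on $V$. A bipartite
graph is \emph{$d$-birigid} if it has the same $\cB_d$-rank as the complete
bipartite graph with the same vertex classes.

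Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite[Theorem~1.3]{GJJV} showed
that there is an integer $k_d=O(d^3)$ for which all $k_d$-connected bipartite
graphs are $d$-birigid. Our main purpose is to give a simpler proof of this
theorem. The argument gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $G$ be a $2d^2$-connected simple graph on $n$ vertices.
\begin{enumerate}
\item If $G$ is bipartite, then $G$ is $d$-birigid.
\item Whether or not $G$ is bipartite, $\rank\cS_d(G)\geq dn-d^2$ and
$\rank\cH_d(G)\geq dn-d^2$.
\end{enumerate}
\end{theorem}

\noindent
Part (a) is the case $a=b=d$ of \cite[Conjecture~8.3]{GJJV}, and part (b)
confirms \cite[Conjecture~8.1]{GJJV}. For $d\geq2$, the examples in
\cite[Section~8.2]{GJJV} show that $2d^2$ cannot be replaced by $2d^2-1$.

The other main result of that paper, \cite[Theorem~1.2]{GJJV}, is a minimum
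degree condition whose second part had been conjectured in~\cite{JJT}. It was
proved there for $n\geq10^5d^2$, and our lemmas give it with a smaller
threshold. A loop contributes one to the degree of its vertex.

\begin{theorem}\label{thm:mindegree}
Let $d\geq1$ and let $G$ be a graph with $n\geq2d^2+3d+1$ vertices and minimum
degree at least $(n+d-1)/2$.
\begin{enumerate}
\item If $G$ is simple, then $G$ is $d$-hyperconnected.
\item If $G$ is semisimple and each vertex without a loop has degree at least
$(n+d)/2$, then $G$ is $d$-completable.
\end{enumerate}
\end{theorem}

\subsection{Matrix completion}

Birigidity governs the completion of rectangular matrices of low rank,
see~\cite{SC,JJT}. Let $G$ be a bipartite graph with classes $X,Y$, and consider
the rank $d$ matrix $(p(x)\cdot p(y))_{x\in X,\,y\in Y}$ for a generic $p$. By
\cite[Lemma~1.5(b)]{GJJV}, if $d\geq2$ and $G-v$ is $d$-birigid for every
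vertex $v$, then the entries indexed by $E$ determine this matrix among all
real matrices of rank at most $d$. Theorem~\ref{thm:main} shows that this
happens whenever $G$ is $(2d^2+1)$-connected. The cited lemma plays no part in
our proofs.

\subsection{Comparison with earlier proofs}

The proof of the connectivity theorem in~\cite{GJJV} takes a minimal
counterexample with respect to a new notion of connectivity for bipartite
graphs. It bounds the vertex cover number of this graph using sparse
connectivity certificates, builds a small ``matroid seed'' using Chernoff
bounds, and then applies the double 1-extension operation. We need none of
these steps, and the proofs below quote no external results.

Our starting point is the method of Vill\'anyi~\cite{V}, who proved that
$d(d+1)$-connected graphs are rigid in $\R^d$ by adding the vertices in a random
order and estimating how much each contributes to the rank. The method is
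developed further in \cite{JJV,JLV}. Section~\ref{sec:costs} is an adaptation
of it. In particular, Lemma~\ref{lem:random} is modelled on
\cite[Lemma~3.2]{V}, and conditioning on an initial $d$-set is also used in
\cite[Section~3.3]{JLV}. The final count in Section~\ref{sec:main}, which sets
the degrees of freedom of a body against one half for each of its boundary
vertices, goes back to Lov\'asz and Yemini~\cite{LY}. The counting of common
neighbours in Section~\ref{sec:mindegree} follows~\cite{GJJV}.

Vill\'anyi's proof relies on the 1-extension operation, which does not preserve
independence in our matroids. Two ideas get around this. First, we study a
single solution $\varphi$ of \eqref{eq:motion} in place of the closure of $G$,
and ask whether $\varphi$ is a linear function of $p$ on the neighbourhood of a
vertex (Lemma~\ref{lem:vertex}). Second, we do not delete the vertices for which
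the answer is yes. Instead we \emph{add} $2d$ vertices for each large set on
which $\varphi$ is linear, and put them early in the ordering. The connectivity
of the graph then never has to be maintained through an induction.

\section{Terminology and preliminary results}

From now on $d$ and $\eps$ are fixed, and loops are allowed only when $\eps=1$.
Every graph comes with a generic realisation $p$, so any $d$ of the vectors
$p(v)$ are linearly independent. We write $N_G(v)$ for the set of neighbours of
$v$ \emph{other than $v$ itself}. A \emph{motion} of $G$ is a map
$\varphi:V\to\R^d$ which satisfies \eqref{eq:motion} for all $uv\in E$. The
motions form a vector space $M(G)$, and the rank of $G$ in the relevant matroid
is $d|V|-\dim M(G)$.

All matrices below are real $d\times d$ matrices. Put $A^*=-\eps A^T$, so that
$A^{**}=A$. We say that $\varphi$ \emph{agrees with $A$} at $v$ if
$\varphi(v)=Ap(v)$. On a set of $d$ vertices, any map agrees with exactly one
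matrix. If $\varphi$ agrees with $A$ at $u$, then \eqref{eq:motion} can be
rewritten as
\begin{equation}\label{eq:linear}
  \big(\varphi(v)-A^*p(v)\big)\cdot p(u)=0 .
\end{equation}
This has two immediate consequences.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A map which agrees with $A$ at $u$ and with $A^*$ at $v$ satisfies
\eqref{eq:motion} for the pair $u,v$.
\item A motion which agrees with $A$ at $d$ vertices of $N_G(v)$ agrees with
$A^*$ at $v$.
\end{enumerate}
\end{lemma}

Call a matrix $A$ \emph{admissible for $v$} if $v$ has no loop or $A=A^*$. This
condition is needed only for Theorem~\ref{thm:mindegree}(b), since in a simple
graph every matrix is admissible.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of $G$.
\begin{enumerate}
\item $\dim M(G)\leq\dim M(G-v)+\max\{0,\,d-|N_G(v)|\}$.
\item If $|N_G(v)|\geq d$ and $\dim M(G)=\dim M(G-v)$, then each motion of $G$
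agrees on $N_G(v)$ with a matrix which is admissible for $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi$ is in the kernel of the restriction map $M(G)\to M(G-v)$, then
$\psi(v)$ is orthogonal to $p(w)$ for all $w\in N_G(v)$. This gives (a), and
shows that restriction is an isomorphism under the hypotheses of (b).

To prove (b), fix a $d$-element set $D\subseteq N_G(v)$. For $\psi\in M(G)$,
let $A_\psi$ be the matrix with which $\psi$ agrees on $D$. We show that $\psi$
agrees with $A_\psi$ on $N_G(v)$ and that $A_\psi$ is admissible for $v$. Both
conditions are linear in $\psi$, so it is enough to check them on a basis.

Let $F$ be the field generated over $\Q$ by the coordinates of the points
$p(u)$, $u\neq v$. The equations defining $M(G-v)$ have coefficients in $F$.
Hence $M(G)$ has a basis of motions whose values on $V-v$ lie in $F^d$. Let
$\psi$ be one of them. Then $A=A_\psi$ has entries in $F$, and
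$\psi(v)=A^*p(v)$ by Lemma~\ref{lem:basic}(b). For each $w\in N_G(v)$,
equation \eqref{eq:linear} now gives
\[
  \big(\psi(w)-Ap(w)\big)\cdot p(v)=0 .
\]
The vector in brackets lies in $F^d$, and the coordinates of $p(v)$ are
algebraically independent over $F$, so $\psi(w)=Ap(w)$. If $v$ has a loop, then
$\eps=1$ and the equation of the loop gives $p(v)^TAp(v)=0$. Algebraic
independence now forces $A+A^T=0$, that is, $A=A^*$.
\end{proof}

\section{Vertex costs and their basic properties}\label{sec:costs}

Throughout this section $\varphi$ is a fixed motion of $G=(V,E)$. For $v\in V$
and $X\subseteq N_G(v)$, put
\[
 c(v,X)=\begin{cases}
  d-|X| & \text{if $|X|<d$,}\\
  0 & \text{if $|X|\geq d$ and $\varphi$ agrees on $X$ with a matrix admissible
      for $v$,}\\
  -1 & \text{otherwise.}
 \end{cases}
\]
Enlarging $X$ cannot increase $c(v,X)$. The \emph{cost} of $v$ in an ordering
$\pi$ of $V$ is $c_\pi(v)=c(v,X)$, where $X$ is the set of neighbours of $v$
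which precede it.

\begin{lemma}\label{lem:sum}
If $\varphi\neq0$, then $\sum_{v\in V}c_\pi(v)\geq1$ for every ordering $\pi$
of $V$.
\end{lemma}

\begin{proof}
Let $\pi=(v_1,\dots,v_n)$ and $G_i=G[\{v_1,\dots,v_i\}]$. Since $\varphi$
restricts to a motion of $G_i$, Lemma~\ref{lem:vertex} gives
$\dim M(G_i)-\dim M(G_{i-1})\leq c_\pi(v_i)$. Summing over $i$, we find that the
total cost is at least $\dim M(G)\geq1$.
\end{proof}

\begin{lemma}\label{lem:random}
Suppose that $|N_G(v)|\geq d^2+2d-1$ and that $\varphi$ does not agree on
$N_G(v)$ with any matrix admissible for $v$. Then $\E\,c_\sigma(v)\leq0$ for a
uniformly random ordering $\sigma$ of $V$.
\end{lemma}

\begin{proof}
Let $k=|N_G(v)|$. For each $i\in\{0,\dots,d-1\}$, with probability $1/(k+1)$
exactly $i$ neighbours precede $v$, and then $v$ has cost $d-i$.

With the remaining probability $(k+1-d)/(k+1)$, the set $D$ of the first $d$
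vertices of $N_G(v)+v$ avoids $v$, and $c_\sigma(v)\leq0$. Condition on such a
set $D$, and let $A$ be the matrix with which $\varphi$ agrees on $D$. If $A$ is
not admissible for $v$, then $c_\sigma(v)=-1$. Otherwise we can choose
$w\in N_G(v)-D$ with $\varphi(w)\neq Ap(w)$. With conditional probability $1/2$
the vertex $w$ precedes $v$, and then $c_\sigma(v)=-1$. Therefore
\[
 \E\,c_\sigma(v)\leq\frac{d(d+1)}{2(k+1)}-\frac{k+1-d}{2(k+1)}
 =\frac{d^2+2d-1-k}{2(k+1)}\leq0. \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We will deduce the theorem from the following description of the motions of a
highly connected graph.

\begin{proposition}\label{prop:main}
Let $\varphi$ be a motion of a $2d^2$-connected simple graph $G=(V,E)$. Then
there is a matrix $A$ such that, at each vertex, $\varphi$ agrees with $A$ or
with $A^*$.
\end{proposition}

\begin{proof}
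For a matrix $A$, let $V_A=\{v\in V:\varphi(v)=Ap(v)\}$. Suppose, for a
contradiction, that $V_A\cup V_{A^*}\neq V$ for all $A$. In particular,
$\varphi\neq0$. We will construct a supergraph of $G$ and a random ordering of
its vertices whose expected total cost is at most zero.

Let $\{A_1,A_1^*\},\dots,\{A_m,A_m^*\}$ be the distinct sets $\{A,A^*\}$ with
$|V_A\cup V_{A^*}|\geq2d^2$, where possibly $m=0$. They are pairwise disjoint
because $A^{**}=A$, and there are finitely many of them because $d$ vertices of
$V_A$ determine $A$. We call $B_i=V_{A_i}\cup V_{A_i^*}$ the $i$th \emph{body},
and regard bodies with different indices as different. Let $\partial B_i$ be
the set of vertices of $B_i$ which have a neighbour in $V-B_i$. Either
$\partial B_i=B_i$, or $\partial B_i$ separates $B_i-\partial B_i$ from the
non-empty set $V-B_i$. In both cases
\begin{equation}\label{eq:boundary}
  |\partial B_i|\geq2d^2 .
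\end{equation}

Construct a graph $H$ from $G$ as follows. For each $i$, add a set
$S_i=P_i\cup Q_i$ of $2d$ new vertices, with $|P_i|=|Q_i|=d$. Add all edges
between $P_i$ and $Q_i$, between $P_i$ and $V_{A_i^*}$, and between $Q_i$ and
$V_{A_i}$. Extend $p$ to a generic realisation of $H$, and extend $\varphi$ so
that it agrees with $A_i$ on $P_i$ and with $A_i^*$ on $Q_i$. By
Lemma~\ref{lem:basic}(a), $\varphi$ is now a non-zero motion of $H$.

Let $T_i$ be the set of vertices of $B_i$ which lie in exactly one of
$B_1,\dots,B_{i-1}$. The sets $T_i$ partition the set $T$ of vertices which lie
in at least two bodies. Let $\pi$ be an ordering of $V(H)$ of the form
\[
  S_1,\ T_1,\ S_2,\ T_2,\ \dots,\ S_m,\ T_m,\ V-T .
\]
Each $T_i$ is ordered arbitrarily, each $S_i$ is ordered as in
Claim~\ref{cl:new} below, and $V-T$ inherits its order from a uniformly random
ordering $\sigma$ of $V$. If $v\in V-T$, then every vertex which precedes $v$ in
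$\sigma$ also precedes it in $\pi$. The costs $c_\pi$ are taken in $H$. Put
\[
  C_i=\partial B_i-(T_1\cup\dots\cup T_{i-1}),
\]
and for $v\in V$ let $\mu(v)$ be the number of sets $C_i$ containing $v$. If
$v\in C_i$, then $B_i$ is the first or second body containing $v$, so
$\mu(v)\leq2$.

\begin{claim}\label{cl:new}
Each $S_i$ can be ordered so that its total cost is at most $|C_i|/2$.
\end{claim}

\begin{proof}
Let $t=|B_i\cap(T_1\cup\dots\cup T_{i-1})|$, so that $|C_i|\geq2d^2-t$ by
\eqref{eq:boundary}. By symmetry, we may assume that at least half of these $t$
vertices lie in $V_{A_i^*}$. Place $P_i$ before $Q_i$. Then each vertex of
$P_i$ has at least $t/2$ earlier neighbours, and each vertex of $Q_i$ has at
least $d$. The total cost is therefore at most
\[
  d\max\{0,\,d-t/2\}\leq\max\{0,\,d^2-t/2\}\leq|C_i|/2 . \qedhere
\]
\end{proof}

\begin{claim}\label{cl:old}
Every $v\in V$ satisfies $\E\,c_\pi(v)\leq-\mu(v)/2$.
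\end{claim}

\begin{proof}
If $v\in B_i$, then $v$ has $d$ neighbours in $S_i$ on which $\varphi$ agrees
with one of $A_i,A_i^*$. We distinguish three cases.

Suppose first that $v$ lies in at least two bodies, the first two being $B_j$
and $B_i$. Both $S_j$ and $S_i$ precede $v$. Thus $v$ has two $d$-element sets
of earlier neighbours on which $\varphi$ agrees with different matrices. Hence
$c_\pi(v)=-1\leq-\mu(v)/2$.

Suppose next that $v$ lies in exactly one body $B_i$. Since $S_i$ precedes $v$,
we always have $c_\pi(v)\leq0$. This suffices if $\mu(v)=0$. Otherwise
$\mu(v)=1$ and $v$ has a neighbour $w\in V-B_i$. At $w$, the motion $\varphi$
agrees with neither $A_i$ nor $A_i^*$. So $c_\pi(v)=-1$ whenever $w$ precedes
$v$, which happens with probability at least $1/2$.

Suppose finally that $v$ lies in no body, so that $\mu(v)=0$ and
$N_H(v)=N_G(v)$. If $N_G(v)\subseteq V_A$ for some $A$, then $|V_A|\geq2d^2$,
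and $v\in V_{A^*}$ by Lemma~\ref{lem:basic}(b). This would put $v$ in a body,
so there is no such $A$. Since $|N_G(v)|\geq2d^2\geq d^2+2d-1$,
Lemma~\ref{lem:random} applies to $v$ in $G$ and gives
$\E\,c_\pi(v)\leq\E\,c_\sigma(v)\leq0$.
\end{proof}

By the two claims, the expected total cost of $\pi$ is at most
\[
  \frac12\sum_{i=1}^m|C_i|-\frac12\sum_{v\in V}\mu(v)=0 .
\]
This contradicts Lemma~\ref{lem:sum}, applied to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $W\subseteq V$, let $L_W$ be the space of maps $V\to\R^d$ which, for some
matrix $A$, agree with $A$ on $W$ and with $A^*$ on $V-W$. Then
$\dim L_W\leq d^2$. By Proposition~\ref{prop:main}, these finitely many spaces
cover $M(G)$. A real vector space is not a finite union of proper subspaces, so
one of them contains $M(G)$. Thus $\dim M(G)\leq d^2$ for either sign $\eps$,
which is (b).

Now let $G$ be bipartite with classes $X,Y$. Since $|X|\geq d$, the space $L_X$
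has dimension $d^2$. By Lemma~\ref{lem:basic}(a), it consists of motions of the
complete bipartite graph with classes $X,Y$. That graph therefore has rank at
most $dn-d^2$, and (a) follows from (b).
\end{proof}

\section{The proof of Theorem~\ref{thm:mindegree}}\label{sec:mindegree}

Take $\eps=-1$ in case (a) and $\eps=1$ in case (b), and write $N$ for $N_G$.
Let $\varphi$ be a non-zero motion of $G$. We show that $\varphi$ agrees on all
of $V$ with a matrix $A$ such that $A=A^*$. By Lemma~\ref{lem:basic}(a),
$\varphi$ is then a motion of the complete graph on $V$, with all loops in case
(b), and the theorem follows.

Every vertex $w$ satisfies $|N(w)|\geq(n+d-3)/2\geq d^2+2d-1$. By
Lemmas~\ref{lem:sum} and~\ref{lem:random}, there is a vertex $v$ such that
$\varphi$ agrees on $N(v)$ with a matrix $A$ which is admissible for $v$.

We first check that $A=A^*$. By admissibility, we may assume that $v$ has no
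loop. Let $w\in N(v)$. Put $\bar N(w)=N(w)+w$ if $\eps=-1$ or $w$ has a loop,
and $\bar N(w)=N(w)$ otherwise. Then \eqref{eq:motion} holds for $w,z$ whenever
$z\in\bar N(w)$, since it is trivial when $\eps=-1$ and $z=w$. In both cases
the degree conditions give $|\bar N(w)|+|N(v)|\geq n+d-\frac12$, so
$|\bar N(w)\cap N(v)|\geq d$. For each $z$ in this intersection,
\eqref{eq:linear} gives $\big((A-A^*)p(w)\big)\cdot p(z)=0$. Hence
$(A-A^*)p(w)=0$. This holds for all $w\in N(v)$, so $A=A^*$.

By Lemma~\ref{lem:basic}(b), $\varphi$ also agrees with $A$ at $v$. It remains
to consider a vertex $w\notin N(v)+v$. Both $N(v)$ and $N(w)$ lie in
$V-\{v,w\}$, so
\[
 |N(v)\cap N(w)|\geq|N(v)|+|N(w)|-(n-2)\geq
 \begin{cases}
  d & \text{if $w$ has no loop,}\\
  d-1 & \text{if $w$ has a loop.}
 \end{cases}
\]
By \eqref{eq:linear}, the vector $\varphi(w)-Ap(w)$ is orthogonal to $p(z)$ for
all $z\in N(v)\cap N(w)$. If $w$ has a loop, then it is also orthogonal to
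$p(w)$, because $\varphi(w)\cdot p(w)=0$ and $A$ is skew-symmetric. In either
case it is orthogonal to $d$ linearly independent vectors, so
$\varphi(w)=Ap(w)$. \qed

\section{Concluding remarks}

Kalai, Nevo and Novik~\cite{KNN} introduced the more general notion of
$(a,b)$-birigidity, in which the two vertex classes are realised in $\R^a$ and
$\R^b$. A $d$-birigid graph is $(a,b)$-birigid for all $a,b\leq d$ by
\cite[Lemma~3.12]{KNN}, so Theorem~\ref{thm:main} shows that connectivity
$2\max\{a,b\}^2$ is sufficient for $(a,b)$-birigidity. The full statement of
\cite[Conjecture~8.3]{GJJV} is that $2ab$ is sufficient, and we do not settle
this when $a\neq b$. The obstacle is Lemma~\ref{lem:random}, whose degree
requirement is quadratic in the number of unknowns at a vertex, and so exceeds
$2ab$ when $a$ and $b$ are far apart.

\end{document}
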